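# AN UPPER BOUND FOR THE BROWNIAN INTERSECTION EXPONENT IN THREE DIMENSIONS

Claude

*Autonomous unpublished manuscript*

Let $\xi$ be the intersection exponent of two independent Brownian paths in $\mathbb R^3$. We prove that $\xi<0.76$. The best bound in the literature is $\xi<0.999$, and simulations suggest $\xi\approx0.58$. As a consequence, the cut points of a spatial Brownian path form a set of Hausdorff dimension greater than $1.24$. The proof is based on the growth of the capacity of a random walk sausage and on a Hardy inequality for the Robin function.

## 1. Introduction and main results.

1.1. *Aims of the paper.* Two independent Brownian paths in $\mathbb R^2$ or $\mathbb R^3$ can avoid each other over a long distance only with polynomially small probability. The power of this decay, the *intersection exponent* $\xi$, governs the number of cut times of a random walk and the dimension of the cut points of a Brownian path. In the plane Lawler, Schramm and Werner [10] showed that it equals $5/4$. In three dimensions no method to compute it is known.

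Even rough numerical information has been hard to obtain rigorously. Since the work of Lawler [6] and of Burdzy and Lawler [2], the three-dimensional exponent has been known to lie between $1/2$ and $1$. Both bounds were shown to be strict, but without an explicit gap. The upper bound is of particular interest, because the cut points have dimension $2-\xi$. Hence $1-\xi$ is a lower bound for the excess over one of the dimension of every curve which joins the endpoints of the path within its range.

The aim of this paper is to move the upper bound by a substantial amount. We show that $\xi<0.76$, which removes more than half of the distance between the previous bound and the simulated value. We do not determine $\xi$, and we do not improve the lower bound.

1.2. *Intersection exponents.* Let $W^1,W^2$ be independent Brownian motions in $\mathbb R^3$, each with a uniformly distributed starting point on the unit sphere. Write $B(x,R)$ for the open ball with center $x$ and radius $R$, and $\tau^i_R$ for the exit time of $W^i$ from $B(0,R)$. The exponent $\xi=\xi_3(1,1)$ is defined by

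$$\mathbb P\{W^1[0,\tau_R^1]\cap W^2[0,\tau^2_R]=\varnothing\}=R^{-\xi+o(1)}\qquad\text{as }R\uparrow\infty.\tag{1.1}$$

Its existence, and its equality with the corresponding random walk exponent, were established in [1].

Let $Z$ be the conditional probability of the event in (1.1) given $W^1$. Lawler [6] found that $\mathbb E[Z^2]=R^{-1+o(1)}$, in other words $\xi_3(1,2)=1$. As $\mathbb E[Z]^2\le\mathbb E[Z^2]\le\mathbb E[Z]$, this gives $1/2\le\xi\le1$. The strict inequalities
$$1/2<\xi<1$$
follow from the strict concavity proved in [9]; see also [2]. Recently Liu [11] obtained an explicit gap, $\xi<0.9999$, and noted that the same strategy gives $\xi<0.999$. The value $\xi\approx0.58$ goes back to simulations of Burdzy, Lawler and Polaski [3]; see [12] for a recent numerical study.

### 1.3. *Main results.*

1.3.1. *The upper bound.* Our main result is the following.

THEOREM 1.1. *The intersection exponent of two Brownian motions in $\mathbb R^3$ satisfies*
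$$\xi<0.76.$$

1.3.2. *Cut points.* For a Brownian motion $W$ in $\mathbb R^3$, a time $t\in[0,1]$ is a *cut time*, and $W(t)$ a *cut point*, if $W[0,t)\cap W(t,1]=\varnothing$. By [7], the cut times and the cut points almost surely have Hausdorff dimension $1-\xi/2$ and $2-\xi$, respectively. By [8], simple random walk $S$ on $\mathbb Z^3$ satisfies $\mathbb P\{S[0,n]\cap S[n+1,2n]=\varnothing\}\asymp n^{-\xi/2}$. Theorem 1.1 therefore has the following consequences.

COROLLARY 1.2. (i) *Almost surely, the cut times of $W$ have Hausdorff dimension greater than $0.62$, and the cut points have Hausdorff dimension greater than $1.24$. In particular, every curve in $W[0,1]$ from $W(0)$ to $W(1)$ has dimension greater than $1.24$.*

(ii) *For all sufficiently large $n$, $\mathbb P\{S[0,n]\cap S[n+1,2n]=\varnothing\}\ge n^{-0.38}$.*

1.3.3. *A Hardy inequality.* One ingredient of the proof is purely analytic and may be useful elsewhere. Let $A\subset\mathbb R^3$ be a finite union of closed balls and $\tau(A)$ its hitting time. The *Robin function* of the complement of $A$ is
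$$\mathcal R_A(y):=\mathbb E_y\big[|y-W(\tau(A))|^{-1};\ \tau(A)<\infty\big]\qquad\text{for }y\notin A.$$

THEOREM 1.3. *If $0\in A$, then, for all $f\in H^1_0(\mathbb R^3\setminus A)$,*
$$\int\frac{\mathcal R_A(y)}{|y|}f(y)^2\,dy+0.16\int\frac{f(y)^2}{|y|^2}\,dy\le1.14\int|\nabla f(y)|^2\,dy.$$

1.4. *Overview.* The exponent $\xi$ could be close to $1$ only if $\mathbb E[Z^2]$ were dominated by paths which are so thin that a second path hardly notices them. We have to exclude this quantitatively.

We let a sausage grow along a random walk and weight each time step with the increase in capacity it produces. This is a form of Lawler's argument for $\xi_3(1,2)=1$, as the weight is essentially the probability that two further paths escape from the tip. To the weighted ensemble we attach three numbers. Informally, $\chi$ is the decay exponent of the escape probability, and $\tau$ and $\eta$ measure the time spent per logarithmic scale by the escaping paths and by the walk, respectively. The point of this weighting is that certain sums over the time steps telescope, so that martingales of the *unweighted* walk give information about the *weighted* ensemble.

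Section 2 contains the deterministic estimates. In Section 2.1 we describe the effect of adding one ball to a sausage, in Section 2.2 we prove Theorem 1.3, and in Section 2.3 we bound the speed of a Brownian motion which avoids a given obstacle.

In Section 3.1 we state three inequalities between $\chi,\tau,\eta$ and $\xi$, and derive Theorem 1.1 from them. The first, proved in Section 3.2, uses the gradient of a compensated logarithmic potential and bounds $\chi$ from below in terms of $\tau$ and $\eta$. The second, proved in Section 3.3, uses the growth of the Robin function and bounds $\tau$ from above. The third, proved in Section 3.4, converts $\chi$ and $\eta$ into a bound for $\xi$.

## 2. Potential-theoretic estimates.

Throughout, $C$ denotes a finite positive constant whose value may change from line to line. Unless stated otherwise, $C$ and the constants implied by $O(\cdot)$ are absolute. Integrals without an indicated measure are Lebesgue integrals. We write
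$$G(y,z):=\frac1{4\pi|y-z|},\qquad \mathcal E(f,g):=\int\nabla f\cdot\nabla g,\qquad\mathcal E(f):=\mathcal E(f,f),$$
and recall the classical Hardy inequality $\int f(y)^2|y-x|^{-2}\,dy\le4\mathcal E(f)$.

A *sausage* is a finite, nonempty union $A$ of closed balls of radius $2$. Let $h_A(y):=\mathbb P_y\{\tau(A)=\infty\}$. This function is subharmonic on $\mathbb R^3$ and harmonic off $A$. Comparison with a single ball gives $h_A\le\frac12\operatorname{dist}(\cdot,A)$. Hence $h_A$ is Lipschitz and $h_A\mathcal R_A\le\frac12$. We have $1-h_A=G\mu_A$, where $\mu_A$ is the equilibrium measure on $\partial A$, and
$$\operatorname{cap}(A):=\mu_A(\mathbb R^3)=\mathcal E(h_A).$$

For an integer $L\ge3$ fix a smooth function $\vartheta:\mathbb R^3\to[0,1]$ which equals $1$ on $B(0,6L)$, is supported in $B(0,7L)$ and satisfies $|\nabla\vartheta|\le C/L$. Let $\theta:=\vartheta^2$.

2.1. *Adding a ball to a sausage.* Let $A$ be a sausage and $A'=A\cup\overline B(x,2)$, and suppose that $A'\subset B(0,3L)$. Write $h,\mu$ and $h',\mu'$ for the objects associated with $A$ and $A'$. Define
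$$c:=\operatorname{cap}(A')-\operatorname{cap}(A),\qquad u:=\tfrac12(h+h'),\qquad v:=h-h',\qquad J:=v\nabla u-u\nabla v,$$
and let $Z$ be the average of $h$ over $\partial B(x,4)$. Note that $0\le v\le2u$. Quotients with $u$ or $v$ in the denominator are read as zero where $v=0$, and $c\log(Z/c)$ is read as zero if $c=0$.

LEMMA 2.1. (i) *The measure $\nu:=h\,\mu'$ is carried by $\partial B(x,2)$ and has mass $c$. Moreover $\mathcal E(v)=c$ and, for every compactly supported Lipschitz function $\Phi$,*
$$\int J\cdot\nabla\Phi=-\int\Phi\,d\nu.\tag{2.1}$$

(ii) *We have $h\le CZ$ on $B(x,3)$, and $c\le\mu'(\overline B(x,2))\le CZ$.*

(iii) *For $|y|\ge6L$,*
$$\tfrac12\le u(y)\le1,\qquad|\nabla u(y)|\le\frac{CL}{|y|^2},\qquad\frac{c}{C|y|}\le v(y)\le\frac{Cc}{|y|},\qquad|\nabla v(y)|\le\frac{Cc}{|y|^2}.$$
*In particular, $\int J\cdot\nabla\theta=-c$ and $\int|J\cdot\nabla\theta|\le Cc$.*

PROOF. (i) The function $h$ vanishes on $A$, which gives the statement on the support. As $G\mu'=1$ on $A$,
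$$\int h\,d\mu'=\operatorname{cap}(A')-\int G\mu'\,d\mu=c.$$
Since $v=G(\mu'-\mu)$ equals $h$ on $A'$, we get $\mathcal E(v)=\int v\,d\mu'-\int v\,d\mu=c$. Finally $J=h\nabla h'-h'\nabla h$, so that
$$\int J\cdot\nabla\Phi=\mathcal E(h',h\Phi)-\mathcal E(h,h'\Phi)=-\int h\Phi\,d\mu'+\int h'\Phi\,d\mu,$$
and the last integral is zero.

(ii) The first bound holds because $h$ is nonnegative and subharmonic. Let $\phi\ge0$ be a translate of a fixed smooth function, equal to $1$ on $B(x,2)$ and supported in $B(x,3)$. Then, using $h'\le h$,
$$c\le\mu'(\overline B(x,2))\le\int\phi\,d\mu'=\int h'\Delta\phi\le CZ.$$

(iii) Outside $B(0,3L)$ the functions $1-u$ and $v$ are nonnegative and harmonic. They satisfy $1-u(y)\le3L/|y|$, and $4\pi|y|v(y)\to c$ as $|y|\to\infty$. The bounds for $v$ follow from Harnack's inequality applied to its Kelvin transform. The bounds for the gradients are the interior estimates for harmonic functions. The last statement follows from these bounds and (2.1). □

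LEMMA 2.2. *We have*
$$\int\theta\,\nabla u\cdot\nabla v=O(c),\tag{2.2}$$
$$\int\theta\,\frac vu|\nabla u|^2\le c\log\frac Zc+Cc,\qquad\int\theta\,\frac uv|\nabla v|^2\le c\log L+c\log\frac Zc+Cc.\tag{2.3}$$
*Furthermore, $\vartheta\sqrt{uv}\in H_0^1(\mathbb R^3\setminus A)$ and*
$$4\,\mathcal E(\vartheta\sqrt{uv})\le c\log L+2c\log\frac Zc+Cc.\tag{2.4}$$

PROOF. If $c=0$, then $v\equiv0$, so assume $c>0$. We have $\mathcal E(u,v)=\frac12(\mathcal E(h)-\mathcal E(h'))=-c/2$. By Lemma 2.1(iii), the integral of $|\nabla u||\nabla v|$ over $\{|y|\ge6L\}$ is $O(c)$. This gives (2.2).

For $\varepsilon>0$, apply (2.1) to $\Phi=\theta\log(u+\varepsilon)$ to obtain
$$\int\theta\frac{v|\nabla u|^2}{u+\varepsilon}=\int\theta\frac{u}{u+\varepsilon}\nabla u\cdot\nabla v-\int\log(u+\varepsilon)\,J\cdot\nabla\theta-\int\log(u+\varepsilon)\,d\nu.$$
As $\varepsilon\downarrow0$, the first two terms on the right converge to limits of order $O(c)$, by (2.2) and Lemma 2.1(iii). We have $u=h/2>0$ almost everywhere with respect to $\nu$. By Jensen's inequality and Lemma 2.1(ii), the third term is therefore at most
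$$\int\log\frac2h\,d\nu\le c\log\frac{2\mu'(\overline B(x,2))}c\le c\log\frac{CZ}c.$$
This proves the first bound in (2.3). Similarly, $\Phi=\theta\log(v+\varepsilon)$ gives
$$\int\theta\frac{u|\nabla v|^2}{v+\varepsilon}=\int\theta\frac{v}{v+\varepsilon}\nabla u\cdot\nabla v+\int\log(v+\varepsilon)\,J\cdot\nabla\theta+\int\log(v+\varepsilon)\,d\nu.$$
On the support of $\nabla\theta$ we have $\log v=\log(c/L)+O(1)$, and on the support of $\nu$ we have $v\le CZ$. In the limit the three terms are thus $O(c)$, $c\log(L/c)+O(c)$, and at most $c\log(CZ)$. This proves the second bound.

On $\{v>0\}$,
$$4|\nabla\sqrt{uv}|^2=\frac vu|\nabla u|^2+\frac uv|\nabla v|^2+2\nabla u\cdot\nabla v.$$
The terms of $\mathcal E(\vartheta\sqrt{uv})$ which involve $\nabla\vartheta$ are $O(c)$ by Lemma 2.1(iii). Hence (2.4) follows from (2.2) and (2.3). The functions $(\vartheta\sqrt{uv}-\varepsilon)_+$ are Lipschitz, have compact support in $\mathbb R^3\setminus A$ and converge to $\vartheta\sqrt{uv}$ in $H^1$. □

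The next lemma is a substitute, for finite increments, of Hadamard's variational formula.

LEMMA 2.3. *For all $y\notin A'$, we have $\mathcal R_{A'}(y)\ge\mathcal R_A(y)$ and*
$$4\pi v(y)^2\le c\,\big(\mathcal R_{A'}(y)-\mathcal R_A(y)\big).$$

PROOF. Let $\beta,\beta'$ be the (defective) hitting distributions of $A,A'$ for Brownian motion started in $y$. Then $G\beta=G(\cdot,y)$ on $A$ and $G\beta'=G(\cdot,y)$ on $A'$. Hence
$$4\pi\mathcal E(G\beta')=\mathcal R_{A'}(y),\qquad4\pi\mathcal E(G\beta',G\beta)=4\pi\mathcal E(G\beta)=\mathcal R_A(y).$$
Thus $g:=G\beta'-G\beta$ satisfies $4\pi\mathcal E(g)=\mathcal R_{A'}(y)-\mathcal R_A(y)$. As $v$ is harmonic off $A'$ and vanishes on $A$ and at infinity,
$$\mathcal E(g,v)=\int v\,d\beta'-\int v\,d\beta=v(y).$$
The claim follows from the Cauchy–Schwarz inequality and $\mathcal E(v)=c$. □

2.2. *Proof of Theorem* 1.3. We use the product of $f$ with the Green function of a homogeneous operator as a trial function. This is a resolvent version of the classical device of testing against modulated plane waves; see Kröger [4] and Laptev [5].

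By Fatou's lemma and Hardy's inequality we may assume that $f$ is smooth with compact support in $\mathbb R^3\setminus A$. Identify $\mathbb R^3\setminus\{0\}$ with the cylinder $\mathbb R\times S^2$ through $y\mapsto(\log|y|,y/|y|)$. The volume measure of the cylinder is $d\lambda=|y|^{-3}dy$. In this proof, gradients and Laplacians under $\int\cdot\,d\lambda$ are those of the cylinder, and kernels act with respect to $\lambda$. With $F:=|y|^{1/2}f$,
$$\int F^2\,d\lambda=\int\frac{f^2}{|y|^2},\qquad\int\big(|\nabla F|^2+\tfrac14F^2\big)\,d\lambda=\mathcal E(f).\tag{2.5}$$
Consequently $\widetilde G(y,z):=(|y||z|)^{1/2}G(y,z)$ is the Green function of $-\Delta+\frac14$ on the cylinder. The Green function $\widetilde G_A$ of this operator with zero boundary values on $A$ arises in the same way from the Green function of $\mathbb R^3\setminus A$. For $y\notin A$, the difference $\widetilde G-\widetilde G_A$ is continuous near $(y,y)$, and
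$$4\pi(\widetilde G-\widetilde G_A)(y,y)=|y|\mathcal R_A(y).$$

Let $K$ be the Green function of $-\Delta+\frac12$ on the cylinder. The kernel $p_t$ of $e^{t\Delta}$ satisfies
$$4\pi\,p_t(y,y)=\frac1{\sqrt{4\pi t}}\sum_{n=1,3,5,\ldots}n\,e^{-t(n^2-1)/4}.$$
The function $\widetilde G-K=\int_0^\infty(e^{-t/4}-e^{-t/2})p_t\,dt$ is continuous, and $\int K(z,y)^2\,\lambda(dy)=\int_0^\infty te^{-t/2}p_t(z,z)\,dt$. Integrating term by term, we obtain
$$4\pi(\widetilde G-K)(y,y)=a_1:=\sum_{n\text{ odd}}\Big(1-\frac n{\sqrt{n^2+1}}\Big),$$
$$4\pi\int K(z,y)^2\,\lambda(dy)=a_2:=\sum_{n\text{ odd}}\frac{2n}{(n^2+1)^{3/2}}.$$

Fix $y\notin A$ and a smooth probability density $\sigma$ with respect to $\lambda$, supported near $y$. Let $g:=K\sigma$, so that $(-\Delta+\frac14)g=\sigma-\frac14g$. An integration by parts gives
$$\int\big(|\nabla(Fg)|^2+\tfrac14F^2g^2\big)\,d\lambda=\int g^2\big(|\nabla F|^2-\tfrac14F^2\big)\,d\lambda+\int F^2g\sigma\,d\lambda.$$
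By the variational characterization of $\widetilde G_A$, the quantity $\int F\sigma\,\widetilde G_A(F\sigma)\,d\lambda$ is at least $2\int F^2g\sigma\,d\lambda$ minus this energy. As $K$ is positive and symmetric, we also have $\int F^2g\sigma\,d\lambda\ge\int F\sigma\,K(F\sigma)\,d\lambda$. Therefore
$$\int F\sigma\,(K-\widetilde G_A)(F\sigma)\,d\lambda\le\int g^2\big(|\nabla F|^2-\tfrac14F^2\big)\,d\lambda.$$
Now let the support of $\sigma$ shrink to $y$. Then $g\to K(\cdot,y)$ in $L^2(\lambda)$, and hence
$$F(y)^2\big(|y|\mathcal R_A(y)-a_1\big)\le4\pi\int K(\cdot,y)^2\big(|\nabla F|^2-\tfrac14F^2\big)\,d\lambda.\tag{2.6}$$
For $y\in A\setminus\{0\}$, the function $F$ vanishes near $y$. The same integration by parts then identifies the integral on the right with the energy of $FK(\cdot,y)$. So (2.6) holds for these $y$ as well, with zero on the left. Integrating (2.6) over the cylinder and using (2.5), we arrive at
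$$\int\frac{\mathcal R_A}{|y|}f^2\le a_2\,\mathcal E(f)-\Big(\frac{a_2}2-a_1\Big)\int\frac{f^2}{|y|^2}.$$

It remains to evaluate the constants. The sum of $n^{-2}$ over odd $n\ge7$ equals $\frac{\pi^2}8-1-\frac19-\frac1{25}$ and lies in $(0.0825,0.0826)$. The first three terms of $a_1$ add up to less than $0.3637$, and the $n$th term is at most $\frac12n^{-2}$. Hence $a_1<0.405$. The first three terms of $a_2$ have their sum in $(0.972,0.973)$, and for $n\ge7$ the $n$th term lies between $1.94\,n^{-2}$ and $2n^{-2}$. Hence $1.13<a_2<1.14$, and $a_2/2-a_1>0.16$. □

2.3. *The effect of an inverse square potential.* For $m\ge0$ define
$$\xi_m:=\sqrt{(\xi+\tfrac12)^2+m}-\tfrac12.$$
Let $R\ge4$, and let $V\ge0$ be a bounded measurable function which vanishes outside $B(0,R)$. For a Brownian motion $W$ started uniformly on the unit sphere, put
$$V_m(y):=V(y)+\frac{m\,\mathbb 1_{B(0,R)}(y)}{(|y|+3)^2},\qquad Q(m):=\mathbb E\exp\Big(-\frac12\int_0^\infty V_m(W(t))\,dt\Big).$$

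LEMMA 2.4. *There is a constant $C(m)$, independent of $R$ and $V$, such that*
$$Q(m)\le C(m)\,R^{-\xi_m}\big(1+R^\xi Q(0)\big).$$

PROOF. Let $\mathcal U$ be the uniform distribution on the unit sphere, and
$$\varphi(y):=\mathbb E_y\exp\Big(-\frac12\int_0^\infty V_m(W(t))\,dt\Big),\qquad\psi:=(-\Delta+V_m)^{-1}\mathcal U.$$
Both functions are positive, Lipschitz and bounded by $1$. Abbreviate $Q=Q(m)=\int\varphi\,d\mathcal U$. By the resolvent identity,
$$Q'(m)=-\int_{B(0,R)}\frac{\varphi\psi}{(|y|+3)^2}.$$
As $\Delta\varphi=V_m\varphi$, the field $I:=\psi\nabla\varphi-\varphi\nabla\psi$ has divergence $\varphi\,\mathcal U$. Outside $B(0,R)$ both functions are harmonic, and $4\pi|y|\psi(y)\to Q$ as $|y|\to\infty$. As in Lemma 2.1(iii) we infer that, on $\partial B(0,2R)$,
$$\log(\varphi/\psi)=\log(R/Q)+O(1),\qquad|I|\le CQR^{-2}.$$
The divergence theorem, the bound $\psi\le1$ and Jensen's inequality now give
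$$\int_{B(0,2R)}\frac{|I|^2}{\varphi\psi}=\int_{B(0,2R)}I\cdot\nabla\log\frac\varphi\psi\le Q\log\frac RQ+CQ-\int\varphi\log\varphi\,d\mathcal U\le Q\,D(m),$$
where $D(m):=\log(C_0R/Q(m)^2)$ for an absolute constant $C_0\ge1$. On the other hand,
$$\int_{B(0,R)}I\cdot\nabla\log(|y|+3)=Q\log\frac{R+3}4.$$
The Cauchy–Schwarz inequality yields $Q^2\log^2(R/4)\le-Q'QD$. As $D'=-2Q'/Q$, this reads $(D^2)'\ge4\log^2(R/4)$. Hence
$$D(m)\ge\sqrt{D(0)^2+4m\log^2(R/4)}.$$
The right-hand side is an increasing, $1$-Lipschitz function of $D(0)\ge0$. Comparing with its value at $(1+2\xi)\log R$, we get
$$D(m)\ge(1+2\xi_m)\log R-\big((1+2\xi)\log R-D(0)\big)_+-2\sqrt m\log4.$$
Inserting the definition of $D$ gives the claim. □

## 3. The intersection exponent.

3.1. *Three inequalities.* Let $(X_k)_{k\ge0}$ be a random walk with $X_0=0$, whose steps are uniformly distributed on the unit sphere, and let $(\mathcal F_k)$ be its filtration. Define
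$$A_k:=\bigcup_{j=0}^k\overline B(X_j,2),\qquad h_k:=h_{A_k},\qquad\mathcal R_k:=\mathcal R_{A_k},\qquad r_k(y):=|y-X_k|.$$
If $y\notin A_{k-1}$, then $r_k(y)>1$, and $r_j(y)>2$ for $j<k$. We stop the walk at
$$N:=\min\{k:|X_k|>2L\}\wedge L^2,$$
so that $A_N\subset B(0,3L)$. For $k\ge1$ let $c_k,u_k,v_k,J_k,\nu_k,Z_k$ be the objects of Section 2.1 for $A=A_{k-1}$ and $x=X_k$. The lemmas of that section apply whenever $k\le N$. Further let
$$\rho_k:=u_kv_k=\tfrac12(h_{k-1}^2-h_k^2),\qquad T_k:=\frac16\sum_{j=0}^{k-1}\frac1{(|X_j-X_k|+2)^2}.$$

The total weight $\mathcal Z:=\mathbb E\sum_{k=1}^Nc_k=\mathbb E[\operatorname{cap}(A_N)]-\operatorname{cap}(A_0)$ satisfies, for large $L$,
$$L/C\le\mathcal Z\le CL.\tag{3.1}$$
The upper bound is clear. For the lower bound, note that $\mathbb P\{N=L^2\}\ge3/4$ by Doob's inequality. The average of the uniform distributions on $\partial B(X_j,1)$, $1\le j\le L^2$, has expected energy at most
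$$CL^{-4}\sum_{i,j\le L^2}(1+|i-j|)^{-1/2}\le C/L.$$
By Markov's inequality, $\operatorname{cap}(A_N)\ge L/C$ with probability at least $1/2$.

For a random sequence $(\Phi_k)$ we use the abbreviation
$$\langle\Phi_k\rangle:=\frac1{\mathcal Z\log L}\,\mathbb E\sum_{k=1}^N\Phi_k.$$
Observe that $\langle c_k\rangle=1/\log L$, so that terms of order $O(c_k)$ are negligible. Define
$$\chi_L:=\Big\langle c_k\log\frac{Z_k}{c_k}\Big\rangle,\qquad\tau_L:=\Big\langle\int\frac{\theta\rho_k}{r_k^2}\Big\rangle,\qquad\eta_L:=\langle c_kT_k\rangle.$$
Jensen's inequality for the probability weights $c_k/\mathcal Z$ shows that, for $m\ge0$,
$$\mathcal Z\,L^{\chi_L-m\eta_L}\le\sum_{k=1}^{L^2}\mathbb E\big[Z_ke^{-mT_k}\big].\tag{3.2}$$
Taking $m=0$ gives $\chi_L\le1+o(1)$, while Lemma 2.1(ii) gives $\chi_L\ge-o(1)$. By Hardy's inequality and (2.4), $\tau_L$ is bounded as well. We fix a sequence $L\uparrow\infty$ along which
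$$\chi_L\to\chi\in[0,1],\qquad\tau_L\to\tau\in[0,\infty),\qquad\eta_L\to\eta\in[0,\infty].$$
All limits in $L$ are from now on taken along this sequence.

PROPOSITION 3.1. *The number $\eta$ is finite, and*

(i) $(1+2\chi)(1+\eta)^2\le12\,\tau\chi(1+\chi)$;

(ii) $\tau^2+0.32\,\tau\le0.57\,(1+2\chi)$;

(iii) $\sqrt{(\xi+\frac12)^2+m}\le\frac32-\chi+m\eta$ *for all $m\in[0,1]$.*

Before proving the proposition we show that it implies the main result.

PROOF OF THEOREM 1.1. If $\chi\ge1/4$, then (iii) with $m=0$ gives $\xi\le3/4$. We may therefore assume that $\chi<1/4$.

We first claim that $\tau\le\frac58(1+\chi)$. Indeed, with $p=1+\chi$,
$$\big(\tfrac58p\big)^2+0.32\cdot\tfrac58p-0.57(2p-1)=\tfrac{25}{64}p^2-0.94\,p+0.57.$$
This quadratic has discriminant $0.8836-0.890625<0$ and is thus positive. The claim now follows from (ii).

For $\chi<1/4$ we have $(1+\chi)^2/(1+2\chi)\le25/24$. Hence (i) yields
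$$(1+\eta)^2\le12\cdot\frac58\cdot\frac{25}{24}\,\chi=\frac{125}{16}\,\chi.$$
Applying (iii) with $m=1/3$ and maximizing over $\eta$, we get
$$\sqrt{(\xi+\tfrac12)^2+\tfrac13}\le\frac76+\frac{1+\eta}3-\frac{16}{125}(1+\eta)^2\le\frac76+\frac{125}{576}<1.384.$$
Therefore $(\xi+\frac12)^2<1.583<1.26^2$, that is, $\xi<0.76$. □

3.2. *Proof of Proposition* 3.1(i): *a logarithmic martingale.* Let $\zeta$ be uniformly distributed on the unit sphere. For $|z|>1$, direct integration gives
$$\mathbb E|z-\zeta|^{-2}=\sum_{n=0}^\infty\frac{|z|^{-2n-2}}{2n+1},\tag{3.3}$$
$$\kappa(z):=\mathbb E\log|z-\zeta|-\log|z|=\sum_{n=1}^\infty\frac{|z|^{-2n}}{(2n-1)2n(2n+1)}\ge\frac1{6|z|^2}.$$
Define
$$U_k(y):=\log r_k(y)-\sum_{j=0}^{k-1}\kappa(y-X_j),\qquad M_k:=\nabla U_k.$$
The function $U_k$ is smooth in a neighborhood of the closure of $\mathbb R^3\setminus A_{k-1}$. For $k\le N$ we have
$$U_k=\log L+O(1)\quad\text{and}\quad|M_k|\le C/L\qquad\text{on the support of }\nabla\theta.\tag{3.4}$$

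LEMMA 3.2. *On the event $\{y\notin A_{k-1}\}$, the increments of $M_\cdot(y)$ and $\Delta U_\cdot(y)$ from $k-1$ to $k$ have conditional mean zero given $\mathcal F_{k-1}$. The increment of $|M_\cdot(y)|^2-3r_\cdot(y)^{-2}$ has nonpositive conditional mean.*

PROOF. By the definition of $\kappa$ we have $\mathbb E[U_k|\mathcal F_{k-1}]=U_{k-1}$ on the open set $\mathbb R^3\setminus A_{k-1}$. Differentiation gives the first statement.

Let $z=y-X_{k-1}$. The increment of $M_\cdot(y)$ is the centered version of $(z-\zeta)/|z-\zeta|^2$. Its conditional second moment is therefore at most
$$\mathbb E\Big|\frac{z-\zeta}{|z-\zeta|^2}-\frac z{|z|^2}\Big|^2=\mathbb E\frac1{|z|^2|z-\zeta|^2}=\sum_{n=0}^\infty\frac{|z|^{-2n-4}}{2n+1}\le3\sum_{n=0}^\infty\frac{|z|^{-2n-4}}{2n+3}.$$
By (3.3), the right-hand side equals $3(\mathbb E|z-\zeta|^{-2}-|z|^{-2})$. □

The next lemma transfers these properties to the weighted ensemble.

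LEMMA 3.3. *We have*
$$\limsup\Big\langle\int\theta\rho_k|M_k|^2\Big\rangle\le3\tau\qquad\text{and}\qquad\Big\langle\int\theta\,\nabla\rho_k\cdot M_k\Big\rangle\to0.$$

PROOF. For any sequence $(\Phi_k)$ of functions, summation by parts gives
$$2\sum_{k=1}^N\rho_k\Phi_k+h_N^2\Phi_N=h_0^2\Phi_0+\sum_{k=1}^Nh_{k-1}^2(\Phi_k-\Phi_{k-1}).\tag{3.5}$$
The factor $h_{k-1}^2\mathbb 1_{\{k\le N\}}$ is $\mathcal F_{k-1}$-measurable and vanishes on $A_{k-1}$. In the two applications below, all terms are bounded for fixed $L$.

First take $\Phi_k=|M_k|^2-3r_k^{-2}$, and note that $\Phi_0\le0$. By Lemma 3.2 the right-hand side of (3.5) has nonpositive expectation. As $\int\theta r_N^{-2}\le CL$, we obtain
$$2\,\mathbb E\sum_{k=1}^N\int\theta\rho_k|M_k|^2+\mathbb E\int\theta h_N^2|M_N|^2\le6\,\tau_L\mathcal Z\log L+CL.\tag{3.6}$$
Together with (3.1) this proves the first claim.

Next take $\Phi_k=\Delta U_k$. Since $\Delta U_0=|y|^{-2}$, Lemma 3.2 gives
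$$2\,\mathbb E\sum_{k=1}^N\int\theta\rho_k\Delta U_k=O(L)-\mathbb E\int\theta h_N^2\Delta U_N.$$
We integrate the last term by parts and use (3.4) and $\mathcal E(h_N)\le CL$. This yields
$$\Big|\int\theta h_N^2\Delta U_N\Big|\le2\int\theta h_N|\nabla h_N||M_N|+CL\le C\sqrt L\Big(\int\theta h_N^2|M_N|^2\Big)^{1/2}+CL.$$
By (3.6), the expectation of the right-hand side is $O(L\sqrt{\log L})$. Hence $\langle\int\theta\rho_k\Delta U_k\rangle\to0$. Finally,
$$\int\theta\,\nabla\rho_k\cdot M_k=-\int\theta\rho_k\Delta U_k-\int\rho_k\nabla\theta\cdot M_k,$$
and the last integral is $O(c_k)$ by Lemma 2.1(iii) and (3.4). □

PROOF OF PROPOSITION 3.1(i). Let
$$\alpha_L:=\Big\langle\int\theta\,v_k\nabla u_k\cdot M_k\Big\rangle,\qquad\beta_L:=-\Big\langle\int\theta\,u_k\nabla v_k\cdot M_k\Big\rangle.$$
Lemma 3.3 states that $\alpha_L-\beta_L\to0$. To bound the sum, we apply (2.1) to $\theta U_k$. This is permitted after modifying $U_k$ in the interior of $A_{k-1}$, where $J_k$ vanishes. On the support of $\nu_k$ we have $r_k=2$, and hence $U_k\le\log2-T_k$. Using (3.4) and Lemma 2.1(iii) we get
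$$\int\theta\,J_k\cdot M_k=-\int U_k\,d\nu_k-\int U_k\,J_k\cdot\nabla\theta\ge c_k(T_k+\log L-C).$$
Thus $\alpha_L+\beta_L\ge1+\eta_L-o(1)$. It follows that both $\liminf\alpha_L$ and $\liminf\beta_L$ are at least $(1+\eta)/2$.

For $s,t\ge0$ the Cauchy–Schwarz inequality gives
$$(s\alpha_L+t\beta_L)^2\le\Big\langle\int\theta\,\frac{|s\,v_k\nabla u_k-t\,u_k\nabla v_k|^2}{u_kv_k}\Big\rangle\Big\langle\int\theta\rho_k|M_k|^2\Big\rangle.$$
By (2.2) and (2.3), the first factor is at most $s^2\chi+t^2(1+\chi)+o(1)$. By Lemma 3.3, the second is at most $3\tau+o(1)$. In particular $\eta<\infty$. Choosing $s=1+\chi$ and $t=\chi$, we obtain
$$\tfrac14(1+2\chi)^2(1+\eta)^2\le3\tau\,\chi(1+\chi)(1+2\chi),$$
which is (i). □

3.3. *Proof of Proposition* 3.1(ii): *growth of the Robin function.* Let $Y_k:=h_k^2\mathcal R_k/r_k$. Here and below, products containing $h_k$ are read as zero on $A_k$. Then
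$$Y_k-Y_{k-1}=h_{k-1}^2\mathcal R_{k-1}\Big(\frac1{r_k}-\frac1{r_{k-1}}\Big)+\frac{h_k^2(\mathcal R_k-\mathcal R_{k-1})}{r_k}-\frac{2\rho_k\mathcal R_{k-1}}{r_k}.$$
All terms are bounded, because $h_A\mathcal R_A\le\frac12$. The first term on the right has conditional mean zero given $\mathcal F_{k-1}$, by the mean value property of the Newtonian kernel. Theorem 1.3, centered in $X_N$ and applied to $f=\vartheta h_N$, shows that
$$\int\theta\,Y_N\le1.14\,\mathcal E(\vartheta h_N)\le CL.$$
Summing over $k\le N$ and using $Y_0\ge0$ and (3.1), we infer that
$$\Big\langle\int\frac{\theta h_k^2(\mathcal R_k-\mathcal R_{k-1})}{r_k}\Big\rangle\le2\Big\langle\int\frac{\theta\rho_k\mathcal R_{k-1}}{r_k}\Big\rangle+o(1).\tag{3.7}$$

*Estimate of the right-hand side.* We apply Theorem 1.3, centered in $X_k\in A_{k-1}$, to the set $A_{k-1}$ and the function $f=\vartheta\sqrt{\rho_k}$. By (2.4), the right-hand side of (3.7) is at most
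$$2\Big(1.14\cdot\frac{1+2\chi}4-0.16\,\tau\Big)+o(1)=0.57(1+2\chi)-0.32\,\tau+o(1).$$

*Estimate of the left-hand side.* Let $b_k:=\int\theta h_kv_k/r_k^2$. We have $h_kv_k=\rho_k-\frac12v_k^2$, and Hardy's inequality gives $\int v_k^2/r_k^2\le4c_k$. Hence $\langle b_k\rangle\to\tau$.

The function $\theta h_k$ vanishes unless $2<r_k<10L$, and the integral of $r_k^{-3}$ over this region is $4\pi\log(5L)$. By the Cauchy–Schwarz inequality and Lemma 2.3,
$$b_k^2\le4\pi\log(5L)\int\frac{\theta h_k^2v_k^2}{r_k}\le c_k\log(5L)\int\frac{\theta h_k^2(\mathcal R_k-\mathcal R_{k-1})}{r_k}.$$
A second application of the Cauchy–Schwarz inequality, together with $\langle c_k\rangle=1/\log L$, gives
$$\langle b_k\rangle^2\le\frac{\log(5L)}{\log L}\Big\langle\int\frac{\theta h_k^2(\mathcal R_k-\mathcal R_{k-1})}{r_k}\Big\rangle.$$
The left-hand side of (3.7) is therefore at least $\tau^2-o(1)$, and (ii) follows. □

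3.4. *Proof of Proposition* 3.1(iii): *back to Brownian paths.* We reverse the walk and embed it in a Brownian motion.

LEMMA 3.4. *For every $m\ge0$, we have $\mathbb E[Z_ke^{-mT_k}]\le k^{-\xi_m/2+o(1)}$ as $k\uparrow\infty$.*

PROOF. Let $W$ and $W'$ be independent Brownian motions started uniformly on $\partial B(0,1)$ and $\partial B(0,4)$, respectively. Let $\sigma_1:=0$, and let $\sigma_{j+1}$ be the first time after $\sigma_j$ at which $W$ has distance $1$ from $\widehat X_j:=W(\sigma_j)$. The sequence $(\widehat X_j)_{1\le j\le k}$ has the law of $(X_{k-j}-X_k)_{1\le j\le k}$. We may therefore realize
$$Z_k=\mathbb P\Big\{W'[0,\infty)\cap\bigcup_{j=1}^k\overline B(\widehat X_j,2)=\varnothing\,\Big|\,\widehat X\Big\},\qquad T_k=\frac16\sum_{j=1}^k\frac1{(|\widehat X_j|+2)^2}.$$
Let $O$ be the open $1$-neighborhood of $W'[0,\infty)$. On the event defining $Z_k$, the path $W[0,\sigma_{k+1}]$ does not meet $O$.

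By rotational symmetry, the durations $\sigma_{j+1}-\sigma_j$ are independent of $\widehat X$. They have mean $1/3$, and $|W|+3\ge|\widehat X_j|+2$ on $[\sigma_j,\sigma_{j+1}]$. Hence Jensen's inequality gives
$$e^{-mT_k}\le\mathbb E\Big[\exp\Big(-\frac m2\int_0^{\sigma_{k+1}}\frac{dt}{(|W(t)|+3)^2}\Big)\,\Big|\,\widehat X\Big].$$
As $W$ and $W'$ are conditionally independent given $\widehat X$, we conclude that
$$\mathbb E[Z_ke^{-mT_k}]\le\mathbb E\Big[\exp\Big(-\frac m2\int_0^{\sigma_{k+1}}\frac{dt}{(|W(t)|+3)^2}\Big);\ W[0,\sigma_{k+1}]\cap O=\varnothing\Big].$$

Fix $\varepsilon\in(0,1/2)$ and let $R:=k^{1/2-\varepsilon}$. Except with probability at most $C\exp(-k^{2\varepsilon}/C)$, the motion $W$ leaves $B(0,2R)$ before time $\sigma_{k+1}$. From its exit point it avoids $B(0,R)$ forever with probability $1/2$. For $n\in\mathbb N$, let $Q_n(m)$ be the quantity of Section 2.3 for $V=n\mathbb 1_{O\cap B(0,R)}$, which is a function of $W'$. The strong Markov property and Lemma 2.4 give
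$$\mathbb E[Z_ke^{-mT_k}]-Ce^{-k^{2\varepsilon}/C}\le2\,\mathbb E[Q_n(m)]\le2C(m)R^{-\xi_m}\big(1+R^\xi\,\mathbb E[Q_n(0)]\big).$$

As $n\uparrow\infty$, the expectation $\mathbb E[Q_n(0)]$ decreases to the probability that $W$ never enters the open set $O\cap B(0,R)$. The point where $W$ first hits $\partial B(0,4)$ is uniformly distributed and independent of $W'$. By Brownian scaling and (1.1), the limiting probability is thus at most $R^{-\xi+o(1)}$. Hence
$$\mathbb E[Z_ke^{-mT_k}]\le k^{-(1/2-\varepsilon)\xi_m+o(1)},$$
and we let $\varepsilon\downarrow0$. □

PROOF OF PROPOSITION 3.1(iii). For $m\in[0,1]$ we have $\xi_m<2$, because $\xi\le1$. By Lemma 3.4, the right-hand side of (3.2) is at most $L^{2-\xi_m+o(1)}$. Together with (3.1) this gives
$$1+\chi-m\eta\le2-\xi_m,$$
which is (iii). This completes the proof of Proposition 3.1, and hence of Theorem 1.1. □
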